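# A short construction of crossed product division algebras over two dimensional complete local domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be the quotient field of a complete local domain of dimension 2 whose residue field is separably closed. We give a short proof of the theorem of Neftin and Paran that a finite group of order prime to the residue characteristic is admissible over $E$ exactly when its Sylow subgroups are abelian of rank at most 2. The division algebra is obtained by deforming the multiplication table of a matrix algebra and then specializing. The proof covers mixed characteristic. There the Sylow condition remains sufficient for groups of any order, but it need not be necessary.

MR Classification: 12E30, 16K20, 16S35

## Introduction

Since Harbater's work [Ha87], patching has been the main tool for constructing Galois extensions over complete local domains. It also applies to a refinement of the inverse Galois problem due to Schacher [Sch68]. A finite group $G$ is **admissible** over a field $E$ if some $G$-Galois extension of $E$ is a maximal subfield of a finite dimensional central division algebra over $E$.

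Harbater, Hartmann and Krashen [HHK11] studied function fields of curves over a complete discretely valued field with algebraically closed residue field. Among groups of order prime to the residue characteristic, they found that the admissible ones are those whose Sylow subgroups are abelian of rank at most 2. Neftin and Paran [NP09], [NP10] obtained the same answer over two dimensional complete local domains. Later work on function fields, by Reddy and Suresh [RS13] and by Davidov [Dav23], also relies on patching over fields. We give a simpler proof of the theorem of Neftin and Paran, in the following form.

**Main Theorem.** *Let $R$ be a complete local domain of dimension 2, with separably closed residue field $K$ and quotient field $E$. Let $G$ be a finite group whose order is not divisible by $\operatorname{char}(R)$.*

*(a) If every Sylow subgroup of $G$ is abelian of rank at most 2, then $G$ is admissible over $E$.*

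*(b) If $G$ is admissible over $E$, then its $p$-Sylow subgroups are abelian of rank at most 2 for every $p\ne\operatorname{char}(K)$.*

*In particular, the two conditions on $G$ are equivalent if $\operatorname{char}(K)\nmid |G|$, which is automatic if $R$ contains a field.*

The statement in [NP09] does not exclude $p=\operatorname{char}(K)$ in (b). However, the proof there passes to a power series ring over a field, so it applies only when $R$ contains a field, and then the exclusion is vacuous. In mixed characteristic the exclusion cannot be dropped (Example 3.2).

For (b) we follow [HHK11] and, as in [NP09], quote two theorems on the Brauer group from [COP02]. The new part is the proof of (a). Put $n=|G|$. The group $G$ permutes the diagonal matrices in $M_n$. We keep this vector space and this action fixed, and change only the multiplication. Each Sylow subgroup gives an explicit deformation of the multiplication that contains a symbol algebra. A recursion with partial fractions combines these into one multiplication table, whose entries are rational functions of a variable $x$. We then substitute an element of $E$ for $x$. Specialization was set aside in [NP09], because a division algebra need not remain one. We avoid this by choosing the value of $x$ by weak approximation, so that each symbol algebra is a division algebra over some completion of $E$.

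This argument needs no analytic fields, no Weierstrass preparation, no factorization of arbitrary invertible matrices, and no reduction to a power series ring. The Galois extension is never constructed separately, so it does not have to be matched with the algebra. No patching theorem is quoted.

Several ingredients have earlier sources. The recursion is a simultaneous form of the easy case of Cartan's lemma, over the partial fraction rings of algebraic patching [HaV96], [HaJ98]. The use of one symbol algebra for each Sylow subgroup comes from [HHK11]. Covers of the line with a prescribed fibre were constructed in [CT00] and [MB01]. Imposing local behaviour by weak approximation on a parameter is the method of [Sal82].

Sections 1 and 2 prove the equivalence when $\operatorname{char}(K)\nmid|G|$. Section 3 is needed only when $R$ has mixed characteristic and $\operatorname{char}(K)$ divides $|G|$.

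## 1. Deformations of a matrix algebra

Fix a finite group $G$ of order $n>1$.

**Construction 1.1** (Products). For a commutative ring $S$ let $V(S)=M_n(S)$, acting on the free module with basis $(e_\eta)_{\eta\in G}$. We identify the diagonal matrices $\Delta(S)$ with functions $f\colon G\to S$, and let $G$ act on them by $(gf)(\eta)=f(\eta g)$.

Let $\mathcal H(S)$ be the algebra of $S$-linear maps $V(S)\to V(S)$ that send $\Delta(S)$ into itself and commute with $G$ on $\Delta(S)$. We view these maps as $n^2\times n^2$ matrices. Membership in $\mathcal H(S)$ says that certain entries vanish and certain entries are equal. It is therefore preserved when an additive map is applied to all the entries. By the Cayley–Hamilton theorem it is also preserved by inversion.

A **product** on $V(S)$ is a bilinear map $\nu\colon V(S)\times V(S)\to V(S)$. It is given by its structure constants with respect to the matrix units. We write $\mu$ for matrix multiplication. For $U\in\mathcal H(S)^\times$ put
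$$\nu^U(u,u')=U^{-1}\nu(Uu,Uu').$$
Then $U$ is an isomorphism from $(V(S),\nu^U)$ to $(V(S),\nu)$, and $(\nu^U)^{U'}=\nu^{UU'}$.

**Construction 1.2** (The deformation attached to a subgroup). Let $P=\langle g\rangle\times\langle h\rangle$ be a subgroup of $G$, where $g,h$ have orders $q,q'$ and $m=qq'>1$. Let $S$ be a domain containing $1/m$ and a primitive $m$-th root of unity $\zeta$. Fix representatives $\rho$ of the cosets $P\rho$. For $\eta=g^jh^k\rho$ with $0\le j<q$ and $0\le k<q'$, put
$$Xe_\eta=\begin{cases}e_{g\eta}&\text{if } j<q-1,\\ \zeta^{qk}e_{g\eta}&\text{if } j=q-1,\end{cases}\qquad\qquad Ye_\eta=\zeta^{-j}e_{h\eta}.$$
Evaluating on $e_\eta$ gives $XY=\zeta YX$, $X^qe_\eta=\zeta^{qk}e_\eta$ and $Y^{q'}e_\eta=\zeta^{-q'j}e_\eta$. Hence $X^m=Y^m=1$.

The automorphisms $\sigma(u)=Y^{-1}uY$ and $\tau(u)=XuX^{-1}$ of $V(S)$ commute, and $\sigma^m=\tau^m=1$. On $\Delta(S)$ they are left translations, which commute with the action of $G$. So $\sigma,\tau\in\mathcal H(S)$. For $0\le j,k<m$ let $V_{jk}$ be the submodule on which $\sigma=\zeta^j$ and $\tau=\zeta^k$. These submodules form a $(\mathbb Z/m)^2$-grading of $V(S)$, with $X\in V_{10}$ and $Y\in V_{01}$. The projection onto $V_{jk}$ is
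$$\pi_{jk}=m^{-2}\sum_{r,r'=0}^{m-1}\zeta^{-jr-kr'}\sigma^r\tau^{r'}\in\mathcal H(S).$$
For $\alpha,\beta,a,b$ in a commutative $S$-algebra, define a linear map and a product by
$$B(\alpha,\beta)=\sum_{0\le j,k<m}\alpha^j\beta^k\pi_{jk},\qquad\quad \mu_{a,b}(u,u')=a^{\lfloor (j+j')/m\rfloor}\,b^{\lfloor (k+k')/m\rfloor}\,uu',$$
where $u\in V_{jk}$ and $u'\in V_{j'k'}$. If $\alpha,\beta$ are units, then $B(\alpha,\beta)$ is a unit of $\mathcal H$, and the definitions give
$$\mu^{B(\alpha,\beta)}=\mu_{\alpha^m,\beta^m}.\tag{1}$$

Recall that over a field $F$ containing $\zeta$, the symbol algebra $(a,b)_m$, for $a,b\in F^\times$, is the central simple algebra of dimension $m^2$ with generators $X,Y$ and relations $X^m=a$, $Y^m=b$, $XY=\zeta YX$.

**Lemma 1.3.** *Let $E$ be a field and $\nu$ a product on $V(E)$. Suppose that for every prime $p\mid n$ there is a field $F\supseteq E$ over which $\nu=\mu_{a,b}^{\,C}$, where*

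*(i) $\mu_{a,b}$ is attached by Construction 1.2, over $F$, to a $p$-Sylow subgroup of order $m$, and $a,b\in F^\times$;*

*(ii) $C\in\mathcal H(F)^\times$;*

*(iii) $(a,b)_m$ is a division algebra over $F$.*

*Then $G$ is admissible over $E$.*

*Proof.* Let $D=(V(E),\nu)$ and $L=\Delta(E)$. Take one of the fields $F$, and choose $\alpha,\beta$ in its algebraic closure $\Omega$ with $\alpha^m=a$ and $\beta^m=b$. By (1), the map $B(\alpha,\beta)C$ is an isomorphism $D\otimes_E\Omega\to M_n(\Omega)$. It carries $L\otimes_E\Omega$ onto $\Delta(\Omega)$ and respects the action of $G$. Hence $D$ is a central simple $E$-algebra of dimension $n^2$, and $L$ is a commutative subalgebra of dimension $n$ on which $G$ acts faithfully by automorphisms. (The identity element is the unique solution of a linear system over $E$, so it is defined over $E$.)

For each $p$, the elements $X,Y$ satisfy the relations of $(a,b)_m$ with respect to $\mu_{a,b}$. So $D\otimes_EF$ contains the division algebra $(a,b)_m$, with the same identity. If $J$ is a left ideal of $D$, then $J\otimes_EF$ is a vector space over $(a,b)_m$, and so $m^2\mid\dim_EJ$. This holds for all $p$, so $n^2\mid\dim_EJ$. Thus $D$ is a division algebra, and $L$ is a maximal subfield. As $[L:E]=|G|$, the extension $L/E$ is Galois with group $G$. ∎

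We next combine finitely many deformations into one.

**Construction 1.4** (Gluing data). Let $R$ be a complete local domain with maximal ideal $\mathfrak m$ and quotient field $E$. Let $I$ be a finite set. For each $i\in I$, suppose we are given

* an element $c_i\in R$, the $c_i$ being distinct;
* a series $B_i(s)\in\mathcal H(R[[s]])$ with $B_i(0)=1$, such that the structure constants of $\mu_i(s):=\mu^{B_i(s)}$ are *polynomials* in $s$.

Let $0\ne d\in R$ be divisible by $c_i-c_j$ for all $i\neq j$. (In Section 2 we will have $d=1$.) Put $z_i=d/(x-c_i)\in E(x)$ and $A=R[z_i\mid i\in I]$. Since $z_iz_j=\frac d{c_i-c_j}(z_i-z_j)$ for $i\ne j$, we have
$$A=R\oplus\bigoplus_{i\in I}z_iR[z_i].$$
Write $[f]_i$ for the component of $f\in A$ in $z_iR[z_i]$, which is its polar part at $c_i$. The elements with $[f]_i=0$ form the subring $A_i=R[z_j\mid j\ne i]$.

**Lemma 1.5.** *There is a unique series $U=1+U_1t+U_2t^2+\cdots$, with each $U_r\in\mathcal H(A)$ vanishing at $x=\infty$, such that for every $i\in I$ the matrix $C_i=B_i(tz_i)^{-1}U$ has entries in $A_i[[t]]$.*

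*Proof.* The coefficient of $t^r$ in $C_i$ is $U_r+W_{ir}$, where $W_{ir}\in\mathcal H(A)$ is determined by $U_1,\dots,U_{r-1}$. The requirements on $U_r$ therefore say exactly that $U_r=-\sum_i[W_{ir}]_i$. This matrix lies in $\mathcal H(A)$. ∎

**Proposition 1.6.** *Let $\theta\in\mathfrak m$, and let $\xi\in E$ be different from all the $c_i$.*

*(a) The structure constants of $\mu^U$ lie in $R[[t]][z_i\mid i\in I]$. Hence the substitution $t\mapsto\theta$, $x\mapsto\xi$ turns $\mu^U$ into a product $\nu$ on $V(E)$.*

*(b) Let $i\in I$. Let $v$ be a discrete valuation of $E$, non-negative on $R$, with $v(d)=0$, $v(\theta)>0$ and $v(\xi-c_i)>0$. Then over the completion $E_v$,*
$$\nu=\mu_i\Big(\frac{d\,\theta}{\xi-c_i}\Big)^{C}\qquad\text{for some }C\in\mathcal H(E_v)^\times.$$

*Proof.* Since $C_i\equiv1 \pmod t$, the matrix $C_i$ is invertible over $A_i[[t]]$. From $U=B_i(tz_i)C_i$ we get
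$$\mu^U=\mu_i(tz_i)^{C_i}.\tag{2}$$
Let $N$ bound the degrees in $s$ of all the $\mu_i(s)$, and let $f\in A[[t]]$ be a structure constant of $\mu^U$. By (2), each coefficient of $f$ has a pole of order at most $N$ at each $c_i$. Hence
$$f=f_0+\sum_{i\in I}\sum_{r=1}^Nf_{ir}z_i^r$$
for unique $f_0,f_{ir}\in R[[t]]$. These series converge in $R$ at $t=\theta$, which proves (a).

For (b), let $O$ be the valuation ring of $E_v$, and put $y=x-c_i$. For $j\ne i$, the element $c_i-c_j$ divides $d$, so it is a unit of $O$, and $z_j\in O[[y]]$. Expansion in powers of $y$ therefore embeds $A_i[[t]][z_i]$ in $O[[y,t]][y^{-1}]$. On the latter ring, the substitution $y\mapsto\xi-c_i$, $t\mapsto\theta$ is a homomorphism to $E_v$.

This homomorphism agrees with the substitution in (a). Indeed, it sends each $z_j$ to $d/(\xi-c_j)$. Also, if $f_0\in R[[t]]$, then the sum $f_0(\theta)\in R$ differs from the sum of its first $r$ terms by an element of $\theta^rR$, so it is the $v$-adic sum as well. Now apply the homomorphism to (2), and let $C$ be the image of $C_i$. ∎

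## 2. Specialization and admissibility

From now on $R$ is a complete local domain of dimension 2, with separably closed residue field $K$ and quotient field $E$. The integral closure of a complete local domain in a finite extension of its quotient field is a finite module over it [Nag62, (32.1)], and so is again a complete local domain. For $R$, such a closure again has dimension 2 and a separably closed residue field of the same characteristic. In particular, **we may and do assume that $R$ is normal.**

Each prime of height 1 then defines a discrete valuation of $E$. There are infinitely many such primes, since by the principal ideal theorem their union is the maximal ideal. By Hensel's lemma, $R$ contains all roots of unity of order prime to $\operatorname{char}(K)$.

**Lemma 2.1.** *Let $v$ be the valuation of a prime $\mathfrak p$ of height 1, and suppose that $E_v$ contains a primitive $m$-th root of unity. There are $a,b\in R$ such that $(a',b')_m$ is a division algebra over $E_v$ whenever $a',b'\in E_v$ satisfy $v(a'-a)\ge2$ and $v(b'-b)\ge2$.*

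*Proof.* The residue field $\kappa$ of $v$ is the quotient field of $R/\mathfrak p$, whose normalization is a discrete valuation ring. Write a uniformizer of that ring as $\bar f/\bar g$ with $f,g\in R\smallsetminus\mathfrak p$. Put $a=fg^{m-1}$, and choose $b\in R$ with $v(b)=1$.

Since $\bar a$ is a uniformizer times an $m$-th power, $T^m-\bar a$ is irreducible over $\kappa$ by Eisenstein's criterion. So $E_v(\sqrt[m]{a'})/E_v$ is cyclic of degree $m$ and has residue degree $m$. The value of every nonzero norm from this extension is thus divisible by $m$. As $v(b')=1$, the element $b'$ has order $m$ modulo norms. Hence the cyclic algebra $(a',b')_m$ has exponent $m$, and is a division algebra. ∎

**Proposition 2.2.** *Let $G$ be a finite group of order $n$ not divisible by $\operatorname{char}(K)$, whose Sylow subgroups are abelian of rank at most 2. Then $G$ is admissible over $E$.*

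*Proof.* We may assume $n>1$. Let $I$ be the set of primes dividing $n$.

*Part A: The data.* Choose distinct primes $\mathfrak p_p$ ($p\in I$) of height 1, with valuations $v_p$. Since $K$ is infinite, we may choose $c_p\in R$ with distinct residues in $K$, and take $d=1$. For $p\in I$, let $m$ be the order of a $p$-Sylow subgroup, and let $a_p,b_p$ be given by Lemma 2.1 for $v_p$ and $m$. Apply Construction 1.2 to this subgroup over $R$, and put
$$B_p(s)=B\Big(\big(1+(a_p-1)s\big)^{1/m},\ \big(1+(b_p-1)s\big)^{1/m}\Big).\tag{3}$$
The roots are binomial series, which lie in $1+sR[[s]]$ because $m\in R^\times$. So $B_p(0)=1$. By (1),
$$\mu_p(s)=\mu_{1+(a_p-1)s,\ 1+(b_p-1)s},$$
which is polynomial in $s$. Thus we have gluing data as in Construction 1.4.

*Part B: The specialization.* Choose $0\ne\theta\in\bigcap_p\mathfrak p_p$. By weak approximation there is $\xi\in E$ with
$$v_p(\xi-c_p-\theta)\ge v_p(\theta)+2\qquad\text{for all }p\in I.$$
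Then $0<v_p(\xi-c_p)=v_p(\theta)<\infty$, and $s_p=\theta/(\xi-c_p)$ satisfies $v_p(s_p-1)\ge2$.

Let $\nu$ be the product on $V(E)$ given by Proposition 1.6. Over $E_{v_p}$ it has the form $\mu_{a',b'}^{\,C}$, where $a'=1+(a_p-1)s_p$ and $b'=1+(b_p-1)s_p$. The differences $a'-a_p=(a_p-1)(s_p-1)$ and $b'-b_p=(b_p-1)(s_p-1)$ have value at least 2. So $(a',b')_m$ is a division algebra, and Lemma 1.3 applies. ∎

For the converse we use the ramification map of a discrete valuation $v$ with residue field $\kappa$. It sends a Brauer class $\delta$ of order invertible in $\kappa$ to a character $\operatorname{ram}_v(\delta)\in H^1(\kappa,\mathbb Q/\mathbb Z)$. If $w$ extends $v$ to a finite extension $L$, with ramification index $e$, then
$$\operatorname{ram}_w(\delta_L)=e\cdot\operatorname{res}(\operatorname{ram}_v(\delta))\tag{4}$$
by [Sal99, Theorem 10.4]. We also use the following known results.

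**Proposition 2.3** (Colliot-Thélène, Ojanguren and Parimala). *Let $\delta\in\operatorname{Br}(E)$ have order prime to $\operatorname{char}(K)$.*

*(a) The index of $\delta$ equals its order.*

*(b) If $\delta\ne0$, then $\operatorname{ram}_v(\delta)\ne0$ for some discrete valuation $v$ of $E$ that is non-negative on $R$.*

Part (a) is [COP02, Theorem 2.1]. Part (b) is the vanishing of the unramified Brauer group. It follows from [COP02, Corollary 1.10(b)] and purity on a regular proper model of $\operatorname{Spec}R$; see also [Hu13, §2].

The next proof is the argument of [HHK11, §3], included for completeness.

**Proposition 2.4.** *If $G$ is admissible over $E$ and $p\ne\operatorname{char}(K)$, then a $p$-Sylow subgroup $P$ of $G$ is abelian of rank at most 2.*

*Proof.* Let $L$ be a $G$-Galois maximal subfield of a central division algebra $D$ over $E$. Replace $E$ by $L^P$, $R$ by its integral closure in $L^P$, and $D$ by the centralizer of $L^P$. We may then assume that $G=P$, of order $n>1$.

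By Proposition 2.3(a), the class $[D]$ has order $n$. Applying Proposition 2.3(b) to $(n/p)[D]$, we find $v$ such that $\chi=\operatorname{ram}_v[D]$ has order $n$. Let $w$ extend $v$ to $L$, with ramification index $e$ and residue field extension $\lambda/\kappa$.

Since $L$ splits $D$, formula (4) shows that $e\chi$ vanishes over $\lambda$. So $\lambda$ contains the cyclic extension of $\kappa$ defined by $e\chi$, which has degree $n/e$. As $e[\lambda:\kappa]\le n$, it follows that $\lambda/\kappa$ is cyclic of degree $n/e$, and that $w$ is the only extension of $v$. Thus $G$ is the decomposition group of $w$, and its quotient by the inertia group $G_0$ is cyclic.

The ramification is tame. So for a uniformizer $\varpi$ of $w$, the map $g\mapsto\overline{g(\varpi)/\varpi}$ is a $G$-equivariant embedding $G_0\to\lambda^\times$. Its values are $n$-th roots of unity, and these lie in $\kappa$. Hence $G_0$ is cyclic and central. Therefore $G$ is abelian and generated by two elements. ∎

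Propositions 2.2 and 2.4 together give the equivalence.

**Theorem 2.5.** *A finite group of order not divisible by $\operatorname{char}(K)$ is admissible over $E$ if and only if its Sylow subgroups are abelian of rank at most 2.*

## 3. Orders divisible by the residue characteristic

Proposition 2.4 proves part (b) of the Main Theorem in full. One case of part (a) remains. The construction is the same, except that we must clear denominators and descend from a cyclotomic extension.

**Proposition 3.1.** *Suppose that $\operatorname{char}(R)=0$ and that $\ell=\operatorname{char}(K)$ divides $n=|G|$. If the Sylow subgroups of $G$ are abelian of rank at most 2, then $G$ is admissible over $E$.*

*Proof.* Let $\zeta$ be a primitive $n$-th root of unity. Put $R'=R[\zeta]$, $E'=E(\zeta)$ and $\Gamma=\operatorname{Gal}(E'/E)$. Then $R'$ is a complete local domain on which $\Gamma$ acts. Let $I$ be the set of primes dividing $n$.

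*Part A: The valuations.* Let $\Phi$ be the cyclotomic polynomial whose index is the largest power of $\ell$ dividing $n$. Choose $f$ such that $\ell,f$ is a system of parameters of $R$. For $N\ge1$, let $\mathfrak q_N$ be a minimal prime over $\Phi(1+f^N)$. This element is congruent to $f^{N\deg\Phi}$ modulo $\ell$, so it also forms a system of parameters with $\ell$. Hence $\mathfrak q_N$ has height 1 and $\ell\notin\mathfrak q_N$.

Since $\Phi(1)=\ell$, we have $f\notin\mathfrak q_N$. As $f$ lies in the maximal ideal, its powers are distinct modulo $\mathfrak q_N$. But $\Phi$ has finitely many roots in $R/\mathfrak q_N$, so each prime occurs for only finitely many $N$. We may therefore choose distinct primes $\mathfrak p_p$ ($p\in I$) among the $\mathfrak q_N$.

The residue field of the corresponding valuation $v_p$ has characteristic 0 and contains a root of $\Phi$. By Hensel's lemma we may fix an $E$-embedding $E'\subseteq E_{v_p}$. Then $v_p$ is a discrete valuation of $E'$, non-negative on $R'$, with completion $E_{v_p}$. It vanishes on all nonzero integers.

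*Part B: The data.* Choose $a_p,b_p\in R$ by Lemma 2.1, and define $B_p(s)$ and $\mu_p(s)$ by (3), using Construction 1.2 over $E'$. We claim that $B_p(n^3s)$ has entries in $R'[[s]]$. We have
$$(1+m^2T)^{1/m}\in1+mT\,\mathbb Z[[T]].$$
Indeed, the equation $(1+mu)^m=1+m^2T$ has the form $u+u^2Q(u)=T$ with $Q\in\mathbb Z[u]$, and so can be solved in $T\,\mathbb Z[[T]]$. Thus, after $s$ is replaced by $n^3s$, the two roots $\alpha,\beta$ in (3) lie in $1+m^2sR[[s]]$. The claim follows, since $B(\alpha,\beta)=1+\sum(\alpha^j\beta^k-1)\pi_{jk}$ and $m^2\pi_{jk}$ has entries in $\mathbb Z[\zeta]$.

For $(p,\gamma)\in I\times\Gamma$ put
$$c_{p,\gamma}=p\,\gamma(\zeta),\qquad B_{p,\gamma}(s)=\gamma\big(B_p(n^3s)\big),$$
with $\gamma$ acting on coefficients. The $c_{p,\gamma}$ are distinct. Let $d$ be a positive integer divisible in $\mathbb Z[\zeta]$ by all their nonzero differences. These are gluing data over $R'$, and $\Gamma$ permutes the pairs $(c_{p,\gamma},B_{p,\gamma})$. By the uniqueness in Lemma 1.5, $\Gamma$ fixes $U$, and hence $\mu^U$.

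*Part C: The specialization.* Choose $0\ne\theta\in\bigcap_p\mathfrak p_p$. Since $E$ is dense in $\prod_pE_{v_p}$, there is $\xi\in E$ with
$$v_p(\xi-c_{p,1}-n^3d\theta)\ge v_p(\theta)+2\qquad\text{for all }p\in I.$$
Then $0<v_p(\xi-c_{p,1})<\infty$. So $\xi\ne c_{p,1}$, and since $\xi\in E$, also $\xi\ne c_{p,\gamma}$ for all $\gamma$. The substitution $t\mapsto\theta$, $x\mapsto\xi$ commutes with $\Gamma$. Hence the product $\nu$ of Proposition 1.6 has its structure constants in $E$.

Over $E_{v_p}$ we have $\nu=\mu_p(s_p)^C$, where $s_p=n^3d\theta/(\xi-c_{p,1})$ satisfies $v_p(s_p-1)\ge2$. As in Proposition 2.2, Lemmas 2.1 and 1.3 show that $G$ is admissible over $E$. ∎

This completes the proof of the Main Theorem. Finally, we show that the restriction $p\ne\operatorname{char}(K)$ in part (b) is needed.

**Example 3.2.** Let $K$ be the separable closure of the rational function field $\mathbb F_2(u_1,\dots,u_6)$. Let $W$ be a complete discrete valuation ring of characteristic 0 with uniformizer 2 and residue field $K$ [Mat86, §29]. Put $R=W[[T]]$ and $E=\operatorname{Quot}(R)$. Lift $u_i$ to $w_i\in W$, and consider the product of quaternion algebras
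$$D=(w_1,w_2)_2\otimes_E(w_3,w_4)_2\otimes_E(w_5,w_6)_2.$$
The localization $R_{(2)}$ is a discrete valuation ring with residue field $K((T))$. Let $\Lambda$ be the $R_{(2)}$-order in $D$ spanned by the 64 standard monomials. The six generators commute modulo 2, so
$$\Lambda/2\Lambda=K(\sqrt{u_1},\dots,\sqrt{u_6})((T)),$$
which is a field. Every nonzero element of $D$ is a power of 2 times an element of $\Lambda\smallsetminus2\Lambda$, so $D$ has no zero divisors. Thus $D$ is a division algebra of degree 8, and $E(\sqrt{w_1},\sqrt{w_3},\sqrt{w_5})$ is a maximal subfield. Hence $(\mathbb Z/2)^3$ is admissible over $E$, although it has rank 3 and its order is not divisible by $\operatorname{char}(R)=0$.
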